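\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\eps}{\varepsilon}

\title{Reachability Diameter: Beyond the Cube-Root Barrier,\\ in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reachability diameter of a digraph is the largest distance from a vertex to a vertex that it can reach. For unweighted digraphs, Bals et al.~\cite{bals} approximated it within $n^{1/2+o(1)}$ in nearly-linear time, and Tierno and Yang~\cite{ty} recently lowered the factor to $n^{1/3+o(1)}$. Both algorithms rest on the recursive partition of Jambulapati, Liu, and Sidford.

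We give a randomized algorithm that runs in $O(m+n)$ time and returns an $n^{1/5+o(1)}$-approximation with high probability. Its main ingredient is a dichotomy: whenever partitioning shrinks the reachability sets along a path too slowly, we can shrink them without cutting the path, by passing to subproblems that overlap only moderately. As a by-product, any $n$ demand pairs in an $n$-vertex digraph have a reachability preserver with $n^{6/5+o(1)}$ edges.
\end{abstract}

\section{Introduction}

The reachability diameter $D$ of a digraph is the largest finite value of its distance function. It agrees with the ordinary diameter on strongly connected graphs, and it remains meaningful on graphs, such as DAGs, whose ordinary diameter is infinite. It is also the quantity that a shortcut set is designed to reduce, and it received its name in that context~\cite{hjs}.

Bals, Blikstad, Dadush, Nazari, and Schmidt~\cite{bals} began the study of its complexity. We write $n$ and $m$ for the numbers of vertices and edges, and call $\widehat D$ a $\rho$-approximation if $D/\rho\le\widehat D\le D$. For unweighted digraphs, Bals et al.\ obtained $\rho=n^{1/2+o(1)}$ in $\widetilde O(m+n)$ time. They asked for the best factor achievable in linear time~\cite[Open Problem~1]{bals}. Tierno and Yang~\cite{ty} then reached $\rho=n^{1/3+o(1)}$ in $\widetilde O(m+n)$ time, which is the best previous bound we know of.

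\paragraph{Partitioning and shortcut construction.}
Both results come from work on parallel reachability. Improving on Fineman~\cite{fineman}, Jambulapati, Liu, and Sidford~\cite{jls} (JLS) repeatedly group vertices by their reachability relations to random pivots. A fixed path breaks into fragments as the recursion proceeds, and each fragment is related by reachability to fewer and fewer vertices. In the form given by Ashvinkumar et al.~\cite{abps}, the trade-off is that about $f$ fragments suffice to bring this number, the \emph{relevance} of a fragment, down to $n/f^2$. Bals et al.\ showed that the subproblems preserve distances. They follow the recursion to its end, where there are $n^{1/2+o(1)}$ fragments.

\paragraph{The $n^{1/3}$ barrier.}
Tierno and Yang noticed that it is enough to measure one fragment. They stop the analysis when the relevance drops to $D$, at which point a diametral path has about $\sqrt{n/D}$ fragments. A randomized sweep, adapted from Cohen~\cite{cohen}, then measures some long fragment with constant probability. The resulting estimate is about $D^{3/2}/n^{1/2}$, and it becomes trivial at $D=n^{1/3}$. The exponent $1/3$ is thus dictated by the quadratic trade-off of JLS. That trade-off also governs shortcut construction, where smaller hopbounds are known to exist~\cite{kp} but $n^{1/2+o(1)}$ remains the best we know in nearly-linear time on sparse graphs. This raises the following question.

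\begin{problem}
Can the reachability diameter of an unweighted digraph be approximated in nearly-linear time within a factor polynomially smaller than $n^{1/3}$?
\end{problem}

We show that it can, and that linear time is enough.

\begin{theorem}\label{thm:main}
There is a randomized algorithm with worst-case running time $O(m+n)$ that, given an unweighted digraph of reachability diameter $D$, returns an estimate $\widehat D\le D$. With high probability, $\widehat D\ge D/\rho$, where
\[
  \rho=n^{1/5}\cdot 2^{O((\log n)^{5/6})}=n^{1/5+o(1)}.
\]
\end{theorem}

The algorithm alternates between two operations. \emph{Slicing} is a variant of JLS partitioning, and pays for smaller relevance by cutting the path. \emph{Focusing} restricts attention to the descendants of a pivot, and pays instead by placing each vertex in several subproblems. We prove that the structure which makes slicing inefficient makes focusing efficient.

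Several ingredients come from earlier work. The link between pivots and distance estimates is due to Bals et al. Treating the fragments of one path as independent chances of success is the idea of Tierno and Yang. Estimating the sizes of reachability sets by sampling goes back to Cohen. Divide and conquer on a topological order is a standard device, used for min-diameter in~\cite{avw}. The new parts are focusing, the dichotomy, and the rule that balances the two operations. The proof uses no outside result beyond Chernoff bounds and textbook graph search.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & \textbf{Approximation factor} & \textbf{Running time}\\
\hline
Bals et al.~\cite{bals} & $n^{1/2+o(1)}$ & $\widetilde O(m+n)$\\
Tierno and Yang~\cite{ty} & $n^{1/3+o(1)}$ & $\widetilde O(m+n)$\\
Theorem~\ref{thm:main} & $n^{1/5+o(1)}$ & $O(m+n)$\\
\hline
\end{tabular}
\caption{Approximating the reachability diameter of unweighted digraphs. All three algorithms are randomized.}
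\end{table}

\paragraph{The status of lower bounds.}
Tierno and Yang also ruled out an $n^{2/15-\eps}$-approximation in nearly-linear time under the 3-uniform Hyperclique hypothesis. That hypothesis has been refuted~\cite{fischer,cimy,alppw}, so their reduction no longer yields a lower bound. We prove no hardness result, and we do not claim that the exponent $1/5$ is optimal.

\paragraph{Reachability preservers.}
Our construction also has an extremal consequence. Given a set $\mathcal P$ of demand pairs, a \emph{reachability preserver} is a subgraph in which each pair that was connected by a dipath still is~\cite{ab}.

\begin{corollary}\label{cor:preserver}
Every $n$-vertex digraph with demand pairs $\mathcal P$ has a reachability preserver with at most $(n+|\mathcal P|)\,n^{1/5+o(1)}$ edges.
\end{corollary}

For $|\mathcal P|=n$ this is $n^{6/5+o(1)}$. The best earlier bound we know of in that case is $O(n^{21/16})$, due to Bodwin, Hoppenworth, and Trabelsi~\cite{bht}.

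\subsection{AI Disclosure}
The results and the text of this paper were produced by an AI model, Claude.

\section{Technical Overview}

\subsection{Preliminaries}

Let $G=(V,E)$ be a simple unweighted digraph with distance function $d$. We write $u\leadsto v$ if $d(u,v)<\infty$, so in particular $v\leadsto v$. For $X\subseteq V$, the \emph{ancestors} of $v$, the \emph{descendants} of $v$, and the \emph{interval} from $u$ to $v$ are
\[
 R_X^-(v)=\{u\in X:u\leadsto v\},\quad
 R_X^+(v)=\{u\in X:v\leadsto u\},\quad
 I_X(u,v)=R_X^+(u)\cap R_X^-(v).
\]

A set $X$ is \emph{convex} if $u\leadsto v\leadsto w$ and $u,w\in X$ imply $v\in X$. A function $h$ is \emph{monotone} if $u\leadsto v$ implies $h(u)\le h(v)$. Intersections of convex sets are convex. If $X$ is convex, then so is each $R_X^+(a)$, and so is the preimage of any real interval under a monotone function on $X$. A set $X$ is \emph{$x$-bounded} if it is convex and $|R_X^-(v)|,|R_X^+(v)|\le x$ for all $v\in X$. Convex subsets of an $x$-bounded set are $x$-bounded.

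A \emph{search} from $s$ in a convex set $X$ runs BFS and reverse BFS from $s$ in $G[X]$, and records the depths reached. Every dipath between two vertices of $X$ stays in $X$, so the triangle inequality gives the following.

\begin{observation}[cf.\ Bals et al.~\cite{bals}]\label{obs:search}
Every depth recorded by a search in a convex set $X$ is a finite distance in $G$. If $u,v\in X$ and $u\leadsto s\leadsto v$, then the search from $s$ records a depth of at least $d(u,v)/2$.
\end{observation}

A \emph{chain} is a sequence $Z=(z_1,z_2,\dots)$ of vertices from distinct strongly connected components, with $z_i\leadsto z_{i+1}$ for all $i$. Every subset of a chain is a chain, and a convex set meets a chain in consecutive elements. A search from $s$ in $X$ \emph{bridges} $Z$ if $z_i\leadsto s\leadsto z_j$ for some $z_i,z_j\in X$ with $i<j$. A search that bridges a subset of $Z$ also bridges $Z$.

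\paragraph{Parameters and conventions.}
Logarithms are binary. We fix
\[
 L=\lceil\log n\rceil+1,\qquad b=\lceil(\log n)^{1/6}\rceil,\qquad t=2^{b^3},\qquad T=2^{b^5}.
\]
Then $L=t^{o(1)}$, $t=T^{o(1)}$, $T=n^{o(1)}$, $\log t=o(L)$, and $\log L=O(\log b)$. We assume that $n$ exceeds a suitable constant, since otherwise $D$ can be computed exactly.

We work in the word RAM with unit-cost biased coins. Let $\vol(X)=\sum_{v\in X}(1+\deg v)$, where $\deg v$ counts both incoming and outgoing edges. A procedure has \emph{load} $\lambda$ on $X$ if it takes $O(\lambda\vol(X))$ time and each vertex is visited by $O(\lambda)$ of its searches.

We use the Chernoff bound in the following form. If $\xi$ is a sum of independent $[0,1]$-valued variables and $\mathbb E\xi\le M$, then
\begin{equation}\label{eq:chernoff}
 \Pr\bigl[|\xi-\mathbb E\xi|\ge\delta M\bigr]\le 2e^{-\delta^2M/3}\qquad(0<\delta\le1).
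\end{equation}
A probability is \emph{overwhelming} if it is $1-n^{-\omega(1)}$. The analysis places polynomially many requirements on the random choices. Each is fixed before the choice is made and holds with overwhelming probability, so we may assume all of them together. \emph{Every claim of convexity below holds whatever the random choices are.}

\subsection{Upper Bound}

\paragraph{From distances to chains.}
Take $\ell$ equally spaced vertices on a diametral path. Any two are at distance $\Omega(D/\ell)$, so by Observation~\ref{obs:search} it suffices to bridge the chain they form. Our goal is therefore to bridge an unknown chain of $n^{1/5+o(1)}$ vertices. The following lemma, proved in Section~\ref{sec:cover}, does most of the work.

\begin{lemma}[Covering]\label{lem:cover}
There are an integer $F=T\cdot2^{O(b^4)}$ and a procedure $\textsc{Cover}(X,x)$ with the following guarantee. Let $X$ be $x$-bounded, with $x\ge T^6$. With overwhelming probability, the procedure has load $T^{O(1)}$ and returns a family $\mathcal F$ of $(x/T^5)$-bounded subsets of $X$ such that:
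\begin{enumerate}
\item every vertex belongs to at most $F$ members of $\mathcal F$;
\item every chain $Z\subseteq X$ with $|Z|\ge T^2$ either is bridged by a search of the procedure, or has at least $|Z|/F$ vertices in a single member of $\mathcal F$.
\end{enumerate}
\end{lemma}

The second property holds for all chains at once. It follows that about $F$ disjoint pieces of a chain are covered, and only one of them has to survive. We can therefore keep roughly a $1/F$ fraction of the subproblems, which cancels the overlap. Each round divides the chain by about $T$ and the relevance by $T^5$, giving the exponent $1/5$. The rest of this subsection is an informal account of the lemma, ignoring logarithmic factors.

\paragraph{Slicing.}
The function $(|R_X^-(v)|-|R_X^+(v)|)/x$ is monotone with values in $[-1,1]$. Cut its range into pieces of width $r$. This partitions $X$ into $O(1/r)$ convex \emph{slabs}. Let $N(v)$ be the set of ancestors of $v$ in its own slab, and fix an exponent $c$. If $|N(z)|\le r^cx$ for typical chain vertices $z$, then cutting the chain by $f=1/r$ has reduced the relevance by $f^c$. The JLS trade-off corresponds to $c=2$.

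\paragraph{Focusing.}
Suppose instead that the sets $N(z)$ are larger. Along the chain they then have total size above $\eps x$, where $\eps=r^{c-1}$. Let $a$ be an ancestor of the chain whose interval to the end of the chain is somewhat smaller than $\eps x$. For a suitable $\eps$ we show that there are about $\eps x$ such vertices, so sampling pivots at rate $1/(\eps x)$ finds one. Inside $R_X^+(a)$, the whole chain has at most $\eps x$ ancestors.

Taking one subproblem per pivot gives overlap $1/\eps$, which is too much. However, the interval of $a$ is too small to contain most of the sets $N(z)$. Hence $a$ reaches a typical $z$ while missing most of $N(z)$. This is rare, because each member of $N(z)$ shares all but $O(rx)$ of the ancestors of $z$. If we keep a vertex only in the subproblems of such exceptional pivots, the overlap falls to $W=r/\eps$. The relevance falls by $1/\eps=W^{(c-1)/(c-2)}\ge W^{5-c}$.

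\paragraph{Balancing the two operations.}
For every $c\in[2,5]$, then, we can either gain $f^c$ for a cut of $f$, or gain $W^{5-c}$ for an overlap of $W$. The graph decides which alternative holds, but we choose $c$. We raise $c$ when the accumulated cut exceeds the accumulated overlap, and lower it in the opposite case. A potential function shows that a cut of $T$ and an overlap of $T$ together gain $T^5$.

One difficulty remains. The vertices kept by focusing form a convex set only within each slab, so discarding the others at once would cut the chain. We therefore postpone the discarding for many steps. The postponed cuts add up rather than multiply, and their total cost is negligible.

\section{Covering Chains by Sets of Small Relevance}\label{sec:cover}

\subsection{Sampling and trimming}

In this subsection and the next, $Y$ is a $y$-bounded set with $y\ge T$. For $U\subseteq Y$ put $\mu(U)=|U|/y$, and let $\eta=t^{-9}$.

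To \emph{draw a sample} of a convex set $U\subseteq Y$, we put each vertex of $U$ into a set $S$ independently with probability $t^{20}/y$, and search in $U$ from every vertex of $S$. The associated estimate is $\widehat\mu(U')=|U'\cap S|/t^{20}$. By \eqref{eq:chernoff}, every fixed $U'\subseteq U$ with $|U'|\le y$ satisfies
\begin{equation}\label{eq:accuracy}
 |\widehat\mu(U')-\mu(U')|\le\eta
\end{equation}
with probability at least $1-2e^{-t^2/3}$, which is overwhelming. In particular, each vertex has at most $2t^{20}$ sampled ancestors and at most $2t^{20}$ sampled descendants. Drawing a sample thus has load $t^{O(1)}$, and it provides each vertex with lists of these ancestors and descendants.

Our operations directly reduce only the number of ancestors. The next lemma, a degeneracy argument, restores the bound on descendants.

\begin{lemma}[Trimming]\label{lem:trim}
Let $U\subseteq Y$ be convex and let $\beta\ge\eta$. There is a procedure $\textsc{Trim}(U,\beta)$ that, with overwhelming probability, has load $t^{O(1)}$ and outputs at most $L$ disjoint $(8\beta y)$-bounded subsets of $U$. Their union contains every $v\in U$ with $\mu(R_U^-(v))\le\beta$.
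\end{lemma}
\begin{proof}
Draw a sample of $U$ and let $U_0=\{v\in U:\widehat\mu(R_U^-(v))\le2\beta\}$. By \eqref{eq:accuracy}, this set contains all the required vertices, and each of its vertices has at most $3\beta y$ ancestors in $U$. While $U_i$ is nonempty, draw a fresh sample of $U_i$, set
\[
 U_{i+1}=\{v\in U_i:\widehat\mu(R_{U_i}^+(v))>7\beta\},
\]
and output $U_i\setminus U_{i+1}$. All of these sets are convex, since each is cut out of a convex set by a threshold on a monotone function or its negative.

A vertex of $U_i\setminus U_{i+1}$ has at most $8\beta y$ descendants in $U_i$, so the output is $(8\beta y)$-bounded. A vertex of $U_{i+1}$ has more than $6\beta y$ descendants in $U_i$. Since $U_i$ contains at most $3\beta y|U_i|$ pairs $u\leadsto v$, we get $|U_{i+1}|\le|U_i|/2$. Hence there are at most $L$ rounds.
\end{proof}

\subsection{Slicing and focusing}

Algorithm~\ref{alg:split} performs both operations at all relevant scales. It returns a list of \emph{children} $(Y',y',\Lambda',g',f,W)$. Here $Y'$ is the new subproblem and $y'$ is its relevance bound. The \emph{live} vertices $\Lambda'\subseteq Y'$ are those we intend to keep, and the labelling $g'$ records the postponed cuts. The numbers $f$ and $W$ are the cut and the overlap charged to the child.

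\begin{algorithm}[ht]
\caption{$\textsc{Split}(Y,y,c)$.}\label{alg:split}
\textbf{Input:} A $y$-bounded set $Y$ with $y\ge T$, and a rational $c\in[2,5]$.\par
\textbf{Output:} A list of children.
\begin{enumerate}
\item Draw a sample of $Y$, with estimate $\widehat\mu_1$. Set $h(v)=\widehat\mu_1(R_Y^-(v))-\widehat\mu_1(R_Y^+(v))$.
\item A \emph{scale} is a power of two $\eps\in[t^{-4},4/t]$. For each scale $\eps$:
 \begin{itemize}
 \item Let $r=r_\eps$ be the largest power of two that is at most $\eps^{1/(c-1)}$, and set $\sigma_\eps(v)=\lfloor h(v)/r\rfloor$. The nonempty level sets of $\sigma_\eps$ are the \emph{$\eps$-slabs}. Let $N_\eps(v)$ denote the set of ancestors of $v$ in its own $\eps$-slab.
 \item Put each vertex of $Y$ into a pivot set $A_\eps$ independently with probability $L^2/(\eps y)$. Search in $Y$ from every pivot.
 \end{itemize}
\item Draw a second sample of $Y$, with estimate $\widehat\mu_2$.
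\item For each scale $\eps$ and each power of two $J\in[1,5/r]$, let $\beta=16\eps/J$ and do both of the following.
 \begin{itemize}
 \item \textbf{Slice.} For each $\eps$-slab $\Sigma$ and each output $Y'$ of $\textsc{Trim}(\Sigma,\beta)$, create the child $(Y',\,8\beta y,\,Y',\,0,\,J,\,1)$.
 \item \textbf{Focus.} For each $a\in A_\eps$ and each output $Y'$ of $\textsc{Trim}(R_Y^+(a),\eps)$, create the child $(Y',\,8\eps y,\,\Lambda',\,\sigma_\eps,\,1,\,r/\eps)$, where
 \[
 \Lambda'=\bigl\{v\in Y':\ \widehat\mu_2(N_\eps(v))\ge\tfrac34\beta\ \text{ and }\ \widehat\mu_2(N_\eps(v)\cap R_Y^+(a))\le\tfrac14\beta\bigr\}.
 \]
 \end{itemize}
\end{enumerate}
\end{algorithm}

\begin{lemma}[Splitting]\label{lem:split}
With overwhelming probability, $\textsc{Split}(Y,y,c)$ has load $t^{O(1)}$ and its children have the following properties.
\begin{enumerate}
\item[(a)] Each $Y'$ is $y'$-bounded, and $\sqrt t\le y/y'\le t^8$. Each $g'$ is a monotone integer function on $Y'$ with $|g'|\le2t^4$, and the sets $\{v\in\Lambda':g'(v)=i\}$ are convex.
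\item[(b)] We have $1\le f,W\le t^5$, with $W=1$ if $c=2$, and
\[
 \log(y/y')\ge c\log f+(5-c)\log W-21.
\]
\item[(c)] Each vertex lies in at most $t^5$ of the sets $Y'$. The sum of $1/W$ over the children in which it is live is at most $9L^4$.
\item[(d)] Every chain $Z\subseteq Y$ with $|Z|\ge t$ either is bridged by a search of the procedure, or satisfies $|Z\cap\Lambda'|\ge|Z|/(16L^3f)$ for some child.
\end{enumerate}
\end{lemma}

We establish the necessary facts about slabs first, and prove the lemma at the end of the subsection.

\paragraph{Slabs.}
Assume \eqref{eq:accuracy} for $\widehat\mu_1$ on all sets of the forms
\[
 R_Y^\pm(v),\qquad R_Y^-(v)\setminus R_Y^-(u),\qquad R_Y^+(u)\setminus R_Y^+(v),\qquad I_Y(u,v).
\]
The function $h$ is monotone, so slabs are convex. Since $|h|\le3/2$ and $\eps\le r\le\eps^{1/4}<1$, there are at most $3/r+2\le5/r$ slabs at scale $\eps$. There are fewer than $L$ scales, and fewer than $L$ values of $J$ at each scale. Also $\beta\ge16\eps r/5\ge t^{-8}\ge16\eta$, so all calls to \textsc{Trim} are valid.

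If $u\leadsto v$, then
\[
 h(v)-h(u)=\widehat\mu_1\bigl(R_Y^-(v)\setminus R_Y^-(u)\bigr)+\widehat\mu_1\bigl(R_Y^+(u)\setminus R_Y^+(v)\bigr).
\]
For $u\in N_\eps(v)$ the left side is below $r$. As $\eta\le r$, we obtain
\begin{equation}\label{eq:slab}
 \mu\bigl(R_Y^-(v)\setminus R_Y^-(u)\bigr)\le2r
 \quad\text{and}\quad
 \mu\bigl(R_Y^+(u)\setminus R_Y^+(v)\bigr)\le2r
 \qquad\text{for all }u\in N_\eps(v).
\end{equation}

The first inequality will bound the overlap of focusing. Define the \emph{exceptional} ancestors of $v$ by
\[
 \Ex_\eps(v)=\bigl\{a\in R_Y^-(v):\ |N_\eps(v)\cap R_Y^+(a)|\le|N_\eps(v)|/2\bigr\}.
\]

\begin{lemma}[Few exceptional ancestors]\label{lem:exceptional}
For every $v\in Y$ and every scale $\eps$, we have $\mu(\Ex_\eps(v))\le4r$.
\end{lemma}
\begin{proof}
Count the pairs $(a,u)\in R_Y^-(v)\times N_\eps(v)$ in which $a$ does not reach $u$. By \eqref{eq:slab}, there are at most $2ry|N_\eps(v)|$ of them. Each exceptional $a$ is in at least $|N_\eps(v)|/2$ pairs. Since $v\in N_\eps(v)$, we may divide by $|N_\eps(v)|$.
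\end{proof}

\paragraph{The remaining random choices.}
For $p,q\in Y$, the pivots suitable for focusing on a chain from $p$ to $q$ are the \emph{anchors}
\[
 K_\eps(p,q)=\{a\in R_Y^-(p):\mu(I_Y(a,q))\le\eps\}.
\]
Once $h$ is fixed, the following hold with overwhelming probability, for all scales and all $v,a,p,q\in Y$.
\begin{enumerate}
\item[(S1)] The estimate $\widehat\mu_2$ satisfies \eqref{eq:accuracy} on $N_\eps(v)$ and on $N_\eps(v)\cap R_Y^+(a)$.
\item[(S2)] $A_\eps$ has at most $2L^2/\eps$ vertices in each of $R_Y^-(v)$ and $R_Y^+(v)$, and at most $8L^2r/\eps$ vertices in $\Ex_\eps(v)$.
\item[(S3)] If $\mu(K_\eps(p,q))\ge\eps/2$, then $A_\eps$ meets $K_\eps(p,q)$.
\end{enumerate}
Indeed, (S2) follows from \eqref{eq:chernoff}, Lemma~\ref{lem:exceptional}, and $r\ge\eps$. Each instance of (S3) fails with probability at most $e^{-L^2/2}$. We assume these events, and the success of every call to \textsc{Trim}. None of our assumptions mentions a chain, so the arguments below apply to all chains simultaneously.

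\paragraph{Thin and thick chains.}
We now separate the case in which slicing succeeds from the case in which it does not.

\begin{lemma}[Dichotomy]\label{lem:dichotomy}
Let $Z\subseteq Y$ be a nonempty chain and let $\eps$ be a scale. There is a power of two $J\in[1,5/r]$ for which, with $\beta=16\eps/J$, at least one of the following holds.
\begin{itemize}
\item \emph{Thin:} some child with $f=J$ has $|Z\cap\Lambda'|\ge|Z|/(2L^2J)$.
\item \emph{Thick:} there are $J$ distinct $\eps$-slabs, each containing at least $|Z|/(2LJ)$ vertices $z\in Z$ with $\mu(N_\eps(z))>\beta$.
\end{itemize}
\end{lemma}
\begin{proof}
List the $\eps$-slabs in nonincreasing order of the number of vertices of $Z$ they contain. Divide the positions in this list into at most $L$ ranges $[J,2J)$, with $J$ a power of two. Some range holds at least $|Z|/L$ vertices of $Z$. For this $J$, each of the first $J$ slabs holds at least $|Z|/(LJ)$ vertices of $Z$.

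If the thick alternative fails, one of these slabs $\Sigma$ contains at least $|Z|/(2LJ)$ vertices $z\in Z$ with $\mu(N_\eps(z))\le\beta$. Since $N_\eps(z)=R_\Sigma^-(z)$, they are all covered by the at most $L$ outputs of $\textsc{Trim}(\Sigma,\beta)$. One of the corresponding slice children gives the thin alternative.
\end{proof}

The next lemma produces many anchors. The idea is that every vertex in the interval of an anchor has an even smaller interval. So if one interval stays about the same size while its endpoint moves along the chain, its own vertices supply enough anchors.

\begin{lemma}[Many anchors]\label{lem:anchors}
Let $Z\subseteq Y$ be a chain with $|Z|\ge t$ that no search of the procedure bridges. Let $Z^-$ consist of its first $\lfloor|Z|/2\rfloor$ vertices, and suppose that $Z^-$ is thick at the scale $\eps_0=t^{-4}$. Then there are a scale $\eps$ and a chain $Z'\subseteq Z$, with first vertex $p$ and last vertex $q$, such that
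\[
 |Z'|\ge\frac{|Z|}{4L}\qquad\text{and}\qquad\mu(K_\eps(p,q))\ge\frac\eps2.
\]
\end{lemma}
\begin{proof}
From each of the $J$ slabs given by thickness, pick one $z\in Z^-$ with $\mu(N_{\eps_0}(z))>16\eps_0/J$. Let $U$ be the union of these $J$ disjoint sets $N_{\eps_0}(z)$. Then $\mu(U)>16\eps_0$, and every vertex of $U$ reaches every vertex of $Z\setminus Z^-$.

Split $Z\setminus Z^-$ into $L$ consecutive groups $Z_1,\dots,Z_L$, each of size at least $|Z|/(4L)$. Let $q_i$ be the last vertex of $Z_i$, and put
\[
 \nu_i=\max_{a\in U}\mu(I_Y(a,q_i)).
\]
Then $\nu_1\le\dots\le\nu_L$. To bound $\nu_L$, let $a\in N_{\eps_0}(z)$ for one of the chosen $z$. We have
\[
 I_Y(a,q_L)\subseteq\bigl(R_Y^+(a)\setminus R_Y^+(z)\bigr)\cup I_Y(z,q_L).
\]
The first sample misses $I_Y(z,q_L)$, since $Z$ is not bridged. Thus $\mu(I_Y(z,q_L))\le\eta$. By \eqref{eq:slab} and $r_{\eps_0}\le\eps_0^{1/4}=1/t$, it follows that $\nu_L\le2/t+\eta\le4/t$.

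Let $\eps_i$ be the smallest scale that is at least $\nu_i$. The sequence $\eps_1,\dots,\eps_L$ is nondecreasing and there are fewer than $L$ scales. So $\eps_{i-1}=\eps_i$ for some $i\ge2$. Call this scale $\eps$ and take $Z'=Z_i$, so that $q=q_i$.

If $\eps=\eps_0$, then $U\subseteq K_\eps(p,q)$ and we are done. Otherwise $\nu_{i-1}>\eps/2$. Choose $a_0\in U$ attaining $\nu_{i-1}$. Every $a\in I_Y(a_0,q_{i-1})$ reaches $p$ and satisfies $I_Y(a,q)\subseteq I_Y(a_0,q)$, so $\mu(I_Y(a,q))\le\nu_i\le\eps$. Hence $K_\eps(p,q)$ contains $I_Y(a_0,q_{i-1})$, whose measure exceeds $\eps/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
\emph{Part (a).} Boundedness follows from Lemma~\ref{lem:trim}. The ratio $y'/y$ is $128\eps/J$ or $8\eps$, and both lie in $[t^{-8},512/t]$. The claims on $g'$ are trivial for slice children. For a focus child, $g'=\sigma_\eps$ is monotone and $|\sigma_\eps|\le 3/(2r)+1\le2t^4$. Within one slab, $u\leadsto v$ implies $N_\eps(u)\subseteq N_\eps(v)$. Both quantities in the definition of $\Lambda'$ are therefore monotone on the slab, and the intersection of $\Lambda'$ with the slab is convex.

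\emph{Part (b).} A slice child has $W=1$ and $f=J\le5/r\le10\,\eps^{-1/(c-1)}$. Therefore
\[
 \frac y{y'}=\frac{J}{128\eps}\ge\frac{J^c}{128\cdot10^4}\ge\frac{f^c}{2^{21}}.
\]
A focus child has $f=1$ and $1\le W=r/\eps\le\eps^{-(c-2)/(c-1)}$. In particular, $W=1$ if $c=2$. The identity
\[
 (c-1)-(c-2)(5-c)=(c-3)^2\ge0
\]
gives $W^{5-c}\le1/\eps=8y/y'$. The bounds $f,W\le t^5$ follow from $r\ge\eps\ge t^{-4}$.

\emph{Part (c) and the load.} Fix a vertex $v$ and one of the at most $L^2$ pairs $(\eps,J)$. Then $v$ lies in at most one slice child, and in at most one focus child for each pivot that reaches it. By (S2), it lies in at most $L^2(1+2L^2t^4)\le t^5$ children overall. The same count bounds the number of calls to \textsc{Trim} that involve $v$. Membership in $\Lambda'$ can be decided from the list of sampled ancestors of $v$. So the load is $t^{O(1)}$.

If $v$ is live in a focus child of the pivot $a$, then (S1) and $\eta\le\beta/16$ give
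\[
 \mu(N_\eps(v))\ge\tfrac{11}{16}\beta,\qquad\mu(N_\eps(v)\cap R_Y^+(a))\le\tfrac5{16}\beta.
\]
Thus $a\in\Ex_\eps(v)$. By (S2), there are at most $8L^2W$ such pivots. The sum of $1/W$ is therefore at most $L^2(1+8L^2)\le9L^4$.

\emph{Part (d).} Suppose that $Z$ is not bridged. Apply Lemma~\ref{lem:dichotomy} to $Z^-$ at scale $\eps_0$. In the thin case we are done, because $|Z^-|\ge|Z|/3$. Otherwise take $\eps,Z',p,q$ from Lemma~\ref{lem:anchors}, and apply Lemma~\ref{lem:dichotomy} to $Z'$ at scale $\eps$. In the thin case we are done again, because $|Z'|\ge|Z|/(4L)$.

It remains to treat the case that $Z'$ is thick, with parameters $J$ and $\beta=16\eps/J$. By (S3) there is a pivot $a\in A_\eps\cap K_\eps(p,q)$. Every $z\in Z'$ belongs to $R_Y^+(a)$, and its ancestors in that set lie in $I_Y(a,q)$, which has measure at most $\eps$. So the outputs of $\textsc{Trim}(R_Y^+(a),\eps)$ cover $Z'$.

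At most $8\eps/\beta=J/2$ slabs $\Sigma$ have $\mu(\Sigma\cap I_Y(a,q))>\beta/8$. Remove these from the $J$ slabs given by thickness. The remaining slabs contain at least $|Z'|/(4L)$ vertices $z\in Z'$ with
\[
 \mu(N_\eps(z))>\beta\qquad\text{and}\qquad\mu(N_\eps(z)\cap R_Y^+(a))\le\beta/8.
\]
By (S1), each such $z$ is live in the focus child of $(\eps,J,a)$ that contains it. There are at most $L$ of these children, so one of them has at least $|Z'|/(4L^2)\ge|Z|/(16L^3)$ live vertices of $Z$.
\end{proof}

\subsection{Balancing the cut against the overlap}

The procedure \textsc{Cover} applies \textsc{Split} repeatedly. Along each branch it keeps the logarithm $\alpha$ of the accumulated cut and the logarithm $\gamma$ of the accumulated overlap. It chooses $c$ from their difference, using the function
\[
 \theta(\delta)=\min\{2,\max\{-1,\delta/b^4\}\}.
\]

\begin{algorithm}[ht]
\caption{$\textsc{Cover}(X,x)$.}\label{alg:cover}
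\textbf{Input:} An $x$-bounded set $X$ with $x\ge T^6$.\par
\textbf{Output:} A family $\mathcal F$ of subsets of $X$.
\begin{enumerate}
\item Grow a tree of nodes $(Y,y,\Lambda,g,\alpha,\gamma)$, starting from the root $(X,x,X,0,0,0)$.
\item Call a node \emph{final} if $y\le x/T^5$. At every other node run $\textsc{Split}(Y,y,c)$ with $c=3+\theta(\alpha-\gamma)$. For each child $(Y',y',\Lambda',g',f,W)$, attach the node
\[
 (Y',\ y',\ \Lambda\cap\Lambda',\ g+g',\ \alpha+\log f,\ \gamma+\log W).
\]
\item For each final node, add the nonempty sets $\{v\in\Lambda:g(v)=i\}$, $i\in\mathbb Z$, to $\mathcal F$.
\end{enumerate}
\end{algorithm}

Every call to \textsc{Split} has $y>x/T^5\ge T$ and $c\in[2,5]$, as required. By Lemma~\ref{lem:split}(a), the tree has depth $O(\log T/\log t)=O(b^2)$, and every node has $x/y\le T^5t^8$.

\begin{lemma}[Balance]\label{lem:balance}
Every node satisfies $\alpha,\gamma\le\log T+O(b^4)$.
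\end{lemma}
\begin{proof}
Let $\phi(\delta)=\int_0^\delta\theta$, and consider the potential
\[
 \Psi=3\alpha+2\gamma+\phi(\alpha-\gamma).
\]
It is zero at the root. Since $\theta$ is $b^{-4}$-Lipschitz, $\phi(\delta+e)\le\phi(\delta)+\theta(\delta)e+e^2/(2b^4)$ for all real $\delta,e$. Apply this with $\delta=\alpha-\gamma$ and $e=\log f-\log W$, noting that $|e|\le5b^3$. From a node to its child, $\Psi$ increases by at most
\begin{align*}
 3\log f+2\log W+(c-3)(\log f-\log W)+O(b^2)
 &=c\log f+(5-c)\log W+O(b^2)\\
 &\le\log(y/y')+O(b^2),
\end{align*}
where the last step is Lemma~\ref{lem:split}(b). Summing over $O(b^2)$ levels gives
\[
 \Psi\le\log(x/y)+O(b^4)\le5\log T+O(b^4).
\]
The function $\phi$ is convex, and its tangent at $2b^4$ gives $\phi(\delta)\ge2\delta-2b^4$ for all $\delta$. Hence $\Psi\ge5\alpha-2b^4$, which proves the bound on $\alpha$.

If $\gamma-\alpha\ge b^4$ at a node, then $c=2$, so all its children have $W=1$ and $\gamma$ does not increase. In any step, $\gamma$ increases by at most $5b^3$ and $\alpha$ does not decrease. Thus $\gamma\le\alpha+b^4+5b^3$ at every node.
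\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
\emph{Convexity.} We claim that at every node $g$ is monotone and the sets $\{v\in\Lambda:g(v)=i\}$ are convex. This holds at the root. For the inductive step, let $u\leadsto v\leadsto w$, where $u,w\in\Lambda\cap\Lambda'$ have the same value of $g+g'$. Both $g$ and $g'$ are monotone, so $g(u)=g(w)$ and $g'(u)=g'(w)$. By induction and Lemma~\ref{lem:split}(a), the vertex $v$ lies in both $\Lambda$ and $\Lambda'$ and has the same two labels. This proves the claim. Each member of $\mathcal F$ is thus a convex subset of an $(x/T^5)$-bounded set.

\emph{Load.} By Lemma~\ref{lem:split}(c), a vertex belongs to the set $Y$ of at most $t^{5i}$ nodes at depth $i$. The total load is $t^{O(b^2)}=T^{O(1)}$.

\emph{Overlap.} Fix a vertex $v$. By Lemma~\ref{lem:split}(c) and induction, the sum of $2^{-\gamma}$ over the nodes at depth $i$ with $v\in\Lambda$ is at most $(9L^4)^i$. By Lemma~\ref{lem:balance}, the number of nodes with $v\in\Lambda$ is at most
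\[
 T\cdot2^{O(b^4)}\cdot L^{O(b^2)}=T\cdot2^{O(b^4)}.
\]
Each final node puts $v$ into at most one member of $\mathcal F$.

\emph{Chains.} Let $Z\subseteq X$ be a chain with $|Z|\ge T^2$ that is not bridged. We walk down from the root, maintaining at depth $i$ the invariant
\[
 |Z\cap\Lambda|\ge\frac{|Z|}{2^\alpha(16L^3)^i}.
\]
By Lemma~\ref{lem:balance}, the right side is at least $|Z|/(T\cdot2^{O(b^4)})\ge t$. At a node that is not final, we can therefore apply Lemma~\ref{lem:split}(d) to the chain $Z\cap\Lambda$, and obtain a child that satisfies the invariant. Eventually we reach a final node. There $g$ is a sum of $O(b^2)$ labellings, so it takes only $O(b^2t^4)=2^{O(b^3)}$ values. One of its level sets in $\Lambda$ contains at least $|Z|/(T\cdot2^{O(b^4)})$ vertices of $Z$.

Taking $F=T\cdot2^{Cb^4}$ for a sufficiently large integer constant $C$ gives both properties.
\end{proof}

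\section{Upper Bound}

\subsection{Algorithm}

Fix a topological order of the strongly connected components of $G$, and build a balanced binary tree whose leaves are the components in this order. A \emph{block} is the union of the components below a node of this tree. Blocks are convex, there are fewer than $2n$ of them, and each vertex lies in at most $L$ blocks. Intersecting subproblems with blocks will give different pieces of a chain independent chances to survive.

Algorithm~\ref{alg:main} uses two further parameters. We let $\Gamma=T^{O(1)}$ be an integer bound on the load of \textsc{Recurse}, which is established below, and we put $\Phi=\Gamma L^3$.

\begin{algorithm}[ht]
\caption{$\textsc{ReachDiam}(G)$.}\label{alg:main}
\textbf{Input:} An unweighted digraph $G$.\par
\textbf{Output:} An estimate $\widehat D$ of its reachability diameter.\par\medskip
\textbf{Procedure:} $\textsc{ReachDiam}(G)$.
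\begin{enumerate}
\item If $G$ has no edges, return $0$.
\item Within each strongly connected component, search from one arbitrary vertex.
\item Call a block \emph{light} if its volume is at most $\vol(V)/\Phi$. Select each light block $Q$ independently with probability $L^2/\Phi$, and run $\textsc{Recurse}(Q,n)$ on the selected blocks. Abort this step after $C'(m+n)$ operations, for a large constant $C'$.
\item Return the largest recorded depth, or $1$ if that is larger.
\end{enumerate}
\textbf{Procedure:} $\textsc{Recurse}(X,x)$, for an $x$-bounded set $X$ with $x\le n$.
\begin{enumerate}
\item If $x<T^6$, search in $X$ from every vertex of $X$, and stop.
\item Compute $\mathcal F=\textsc{Cover}(X,x)$.
\item Select each pair $(Y,Q)$, where $Y\in\mathcal F$ and $Q$ is a block meeting $Y$, independently with probability $L^2/F$. Run $\textsc{Recurse}(Y\cap Q,x/T^5)$ on the selected pairs.
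\end{enumerate}
\end{algorithm}

\paragraph{Running time.}
Let $j(x)$ be the least integer $j\ge0$ with $x/T^{5j}<T^6$. This is the depth of the recursion below $\textsc{Recurse}(X,x)$. For $1\le x\le n$ it satisfies
\begin{equation}\label{eq:depth}
 T^{j(x)}\le n^{1/5},\qquad\text{and hence}\qquad j(x)\le b.
\end{equation}
Apart from its recursive calls, a call has load $T^{O(1)}$. This follows from boundedness in the base case, and from Lemma~\ref{lem:cover} otherwise. A vertex lies in at most $FL$ of the sets $Y\cap Q$. By \eqref{eq:chernoff}, at most $2L^3$ of them are selected, with overwhelming probability. Over the whole recursion, a vertex therefore takes part in $L^{O(b)}\le T$ calls. So \textsc{Recurse} has load $\Gamma=T^{O(1)}$.

In \textsc{ReachDiam}, the components, the volumes of all blocks, and the searches of Step~2 take $O(m+n)$ time. The blocks selected in Step~3 have expected total volume at most
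\[
 L\vol(V)\cdot L^2/\Phi=\vol(V)/\Gamma,
\]
and each contributes at most a $1/L^3$ fraction of this bound. By \eqref{eq:chernoff}, their total volume is at most $2\vol(V)/\Gamma$ with overwhelming probability. Since $\vol(V)=n+2m$, Step~3 then finishes without being aborted. In all cases the running time is $O(m+n)$.

\subsection{Correctness}

We first record the property of blocks that we need.

\begin{observation}\label{obs:blocks}
Split a chain into consecutive groups of at least two vertices each, and assign to each group the smallest block containing it. Then different groups are assigned different blocks.
\end{observation}
\begin{proof}
A group meets at least two components. Its first vertex therefore lies in the left child of its block, and its last vertex lies in the right child. If two groups had the same block, a vertex of the right child would precede a vertex of the left child in the chain. This contradicts the topological order.
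\end{proof}

Put $\ell_j=T^2(4F)^j$ and $\ell^*=\ell_{j(n)}$. By \eqref{eq:depth} and $F=T\cdot2^{O(b^4)}$,
\begin{equation}\label{eq:length}
 \ell^*\le T^2\cdot n^{1/5}\cdot2^{O(b^4)\cdot b}=n^{1/5}\cdot2^{O(b^5)}.
\end{equation}

\begin{lemma}\label{lem:bridge}
Let $X$ be $x$-bounded, and fix a chain $Z\subseteq X$ of $\ell_{j(x)}$ vertices. With overwhelming probability, some search performed by $\textsc{Recurse}(X,x)$ bridges $Z$.
\end{lemma}
\begin{proof}
We use induction on $j=j(x)$. If $j=0$, the search from the first vertex of $Z$ bridges it.

Let $j\ge1$. Condition on a successful run of \textsc{Cover}, and suppose that it does not bridge $Z$. Split $Z$ into $4F$ consecutive groups of $\ell_{j-1}$ vertices. Call a group \emph{covered} if some member of $\mathcal F$ contains all of it.

We claim that at least $2F$ groups are covered. Otherwise the uncovered groups form a chain $Z'$ of at least $2F\ell_{j-1}\ge T^2$ vertices, and $Z'$ is not bridged. By Lemma~\ref{lem:cover}, some $Y\in\mathcal F$ contains at least $2\ell_{j-1}$ vertices of $Z'$. Since $Y$ is convex, these vertices are consecutive in $Z'$. They therefore include an entire uncovered group, a contradiction.

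Assign to each covered group a member $Y$ that contains it and the smallest block $Q$ that contains it. By Observation~\ref{obs:blocks}, this gives at least $2F$ distinct pairs $(Y,Q)$. The probability that none is selected is at most $(1-L^2/F)^{2F}\le e^{-2L^2}$.

Fix a selected pair. The set $Y\cap Q$ is $(x/T^5)$-bounded and contains a group of $\ell_{j-1}$ vertices, and $j(x/T^5)=j-1$. The recursive call uses fresh randomness, so by induction it bridges this group, and hence $Z$. The failure probabilities add over at most $b+1$ levels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The running time was bounded above, and the case $D=0$ is immediate. Assume $D\ge1$. Every search takes place in a convex set, whatever the random choices. Observation~\ref{obs:search} therefore gives $\widehat D\le D$ in every execution.

Put $\ell=2\Phi L\ell^*$. By \eqref{eq:length} and $\Phi=T^{O(1)}$,
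\[
 \ell\le n^{1/5}\cdot2^{O(b^5)}=n^{1/5}\cdot2^{O((\log n)^{5/6})}.
\]
We show that $\widehat D\ge D/(4\ell)$ with overwhelming probability. If $D<\ell$, this follows from $\widehat D\ge1$. Otherwise let $k=\lfloor D/\ell\rfloor\ge D/(2\ell)$. Fix a shortest path of length $D$, and let $z_1,\dots,z_\ell$ be its vertices at positions $k,2k,\dots,\ell k$. Then $k\le d(z_i,z_j)<\infty$ whenever $i<j$.

If two of these vertices share a strongly connected component, the search in that component records a depth of at least $k/2$, by Observation~\ref{obs:search}. Otherwise they form a chain. Split it into $2\Phi L$ consecutive groups of $\ell^*$ vertices. By Observation~\ref{obs:blocks}, the smallest blocks containing these groups are distinct.

All blocks together have volume at most $L\vol(V)$, so at most $\Phi L$ blocks fail to be light. Hence at least $\Phi L$ of our blocks are light. One of them is selected with probability at least
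\[
 1-(1-L^2/\Phi)^{\Phi L}\ge1-e^{-L^3}.
\]
This block is $n$-bounded and contains a chain of $\ell^*$ of the vertices $z_i$. With overwhelming probability, Step~3 is not aborted and, by Lemma~\ref{lem:bridge}, it bridges that chain. Observation~\ref{obs:search} then gives $\widehat D\ge k/2\ge D/(4\ell)$.
\end{proof}

\subsection{Reachability preservers}

\begin{proof}[Proof of Corollary~\ref{cor:preserver}]
We begin with the standard reduction to an edge-minimal preserver of a DAG (see~\cite{ab}). Keep an in-tree and an out-tree in each strongly connected component, at a cost of at most $2n$ edges, and contract the components. Let $H$ be an edge-minimal preserver of the resulting DAG, padded with isolated vertices to have $n$ vertices.

By minimality, each edge of $H$ is used by all dipaths in $H$ that connect some demand pair. Assign the edge to one such pair. The edges assigned to a pair lie on a common dipath. Divide them into consecutive groups of $\ell^*$ edges, with fewer than $\ell^*$ left over. The tails of the edges in each group form a chain.

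Run $\textsc{Recurse}(V(H),n)$ on $H$. By Lemma~\ref{lem:bridge} and a union bound, some execution has load $\Gamma$ and bridges all of these chains. Its BFS trees contain $O(\Gamma n)$ edges in total.

Suppose that a search bridges the tails $z_i$ and $z_j$ of a group, with $i<j$. Its two trees contain a dipath from $z_i$ to $z_j$. Substitute it for the corresponding portion of the dipath of the demand pair. The new dipath must still use the group's edge with tail $z_i$. As $H$ is acyclic, that edge lies in the substituted portion, and so in one of the trees.

Every group thus has an edge in some BFS tree. The groups are disjoint, so there are $O(\Gamma n)$ of them. By \eqref{eq:length},
\[
 |E(H)|\le\bigl(O(\Gamma n)+|\mathcal P|\bigr)\,\ell^*\le(n+|\mathcal P|)\,n^{1/5+o(1)}.\qedhere
\]
\end{proof}

\end{document}
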